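\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\re}{Re}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wb}{\overline{w}}

\title{\textbf{BEC beyond the Gross--Pitaevskii scale\\ by completing two squares}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of Fournais' theorem on Bose--Einstein condensation of the dilute Bose gas beyond the Gross--Pitaevskii scale, with the same potentials, length scales and rate. The proof weights the energy density by $1-|x|^2$ on a ball and completes two squares.
\end{abstract}

\section{Introduction}

The aim of this article is to prove the theorem of Fournais \cite{F} on Bose--Einstein condensation (BEC) by a direct calculation with the wave function. The only inputs are the Poincar\'e inequality on a ball and textbook properties of the two-body scattering solution.

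For a gas of density $\rho$ and scattering length $a$, condensation on the Gross--Pitaevskii length scale $(\rho a)^{-1/2}$ was first proved in \cite{LS}, and the optimal rate was obtained for general interaction strength in \cite{BBCS}. It is customary to label longer scales by a parameter $\kappa$, where the box containing $N$ particles has side of order $N^{1-\kappa}a$. The range $\kappa<1/43$ was treated in \cite{ABS}. Fournais reached $\kappa<2/5$ with the methods of \cite{BFS,FS}.

Later simplifications cover smaller ranges. The short proof in \cite{BBCO} gives $\kappa<1/20$. The Neumann localization in \cite{CLN} gives $\kappa<2/11$, or $\kappa<2/7$ when combined with \cite{BSe}. Junge \cite{J} goes slightly beyond $2/5$ with overlapping Neumann boxes, but takes as input the lower bound of Lee--Huang--Yang precision from \cite{FJ}. Recent preprints \cite{O} announce BEC in the thermodynamic limit. These concern ground states and thermal equilibrium, while the theorem below applies to every state that satisfies an energy bound. A general introduction to the subject is \cite{LSSY}.

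We now set up the problem. Let $\Omega=\mathbb R^3/L\mathbb Z^3$ and $\rho=N/L^3$. On $\otimes_s^N L^2(\Omega)$ consider, in the sense of quadratic forms,
\begin{equation}
H=\sum_{j=1}^N-\Delta_j+\sum_{i<j}v^{\rm per}(x_i-x_j),
\qquad v^{\rm per}(x)=\sum_{m\in\mathbb Z^3}v(x-Lm).
\end{equation}
Let $Q_\Omega$ be the projection onto the functions in $L^2(\Omega)$ with mean zero. Then $n_+=\sum_jQ_{\Omega,j}$ is the number of particles outside the condensate.

\begin{assumption}\label{ass}
The potential $v\in L^1(\mathbb R^3)$ is radial, non-negative, not identically zero, and supported in $B(0,R)$.
\end{assumption}

The scattering length of $v$ satisfies $0<a\le R$. It is defined in Appendix~\ref{app}, together with the scattering solution $\omega$ and the function $g=v(1-\omega)$. We fix $C_L,\delta>0$ and take
\begin{equation}\label{eq:L}
L=C_L(\rho a^3)^{-\delta}(\rho a)^{-1/2}.
\end{equation}
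In the notation above, $\delta=\kappa/(4-6\kappa)$, so that $\delta<1/4$ corresponds to $\kappa<2/5$.

\begin{thm}[Fournais \cite{F}]\label{thm:main}
Let $v$ satisfy Assumption~\ref{ass}, and let $\epsilon\in[0,\frac12]$ and $C_0>0$. There is a constant $C$ such that every normalized $\Psi\in\otimes_s^NL^2(\Omega)$ with
\begin{equation}\label{eq:hyp}
\langle\Psi,H\Psi\rangle\le4\pi a\rho N+C_0a\rho(\rho a^3)^{\frac12-\epsilon}N
\end{equation}
satisfies
\begin{equation}\label{eq:main}
\frac{\langle\Psi,n_+\Psi\rangle}{N}\le C\rho aL^2(\rho a^3)^{\frac12-\epsilon}.
\end{equation}
Hence $\langle\Psi,n_+\Psi\rangle/N\to0$ as $\rho a^3\to0$, provided that $2\delta+\epsilon<\frac12$.
\end{thm}

For small $\rho a^3$ the constant depends only on $C_0$ and $R/a$. As in \cite{F}, it does not involve $\int v$.

\begin{rem}
We keep the outline of \cite{F}: prove an energy bound with a gap in a region somewhat smaller than $(\rho a)^{-1/2}$, then average over the position of the region. In \cite{F} this takes three technical steps:
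\begin{itemize}
\item a localization inequality with a non-local kinetic energy;
\item a splitting of the potential into five terms, with an estimate of the cubic term imported from \cite{FS};
\item a Bogoliubov diagonalization in second quantization, followed by estimates of momentum integrals.
\end{itemize}
None of them is needed here. We localize by multiplying the \emph{energy density} by a weight, which is exact for the kinetic energy. We then complete one square in the kinetic energy and one in the potential energy. The singular cross terms cancel by the scattering equation, and the remainders are handled by one Cauchy--Schwarz estimate, Lemma~\ref{lem:pair}.
\end{rem}

\begin{rem}
Several ingredients come from earlier work. Averaging over translations goes back to \cite{CLY}. The chemical potential and the recovery of a global gap from local ones are used as in \cite{BFS,F}; see also \cite{J}. Dropping interactions in overcrowded regions is an idea of \cite{LY}. The square in the potential energy is that of \cite{NNRT}, a variant of the one in \cite{BFS,FS}. The square in the kinetic energy is a position space relative of those in \cite{Br,BBCO}. What we add is the localization with the weight $1-|x|^2$, and the observation that with this weight the two squares yield both the gap and an error of the right order.
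\end{rem}

\section{Energy in a small ball}\label{sec:ball}

We take the radius of the ball as the unit of length. Let $B$ be the unit ball in $\mathbb R^3$ and put
\begin{equation}
w(x)=(1-|x|^2)_+,\qquad \wb=\frac1{|B|}\int_Bw=\frac25 .
\end{equation}
Let $P$ be the projection onto the constants in $L^2(B)$, and $Q=\one-P$. Indices on operators and on one-body functions refer to particles, as in $w_1=w(x_1)$ and $g_{12}=g(x_1-x_2)$. In this section $c$ and $C$ denote positive universal constants.

Throughout the section, $n\ge1$ and $\Psi\in C^1(\overline B{}^n)$ is symmetric and normalized in $L^2(B^n)$. We write
\begin{equation}
q=\|Q_1\Psi\|,\qquad \langle w\rangle=\langle\Psi,w_1\Psi\rangle ,
\end{equation}
and define the weighted energy per particle by
\begin{equation}
e(\Psi)=\int_{B^n}w_1\Big(|\nabla_1\Psi|^2+\frac12\sum_{j=2}^nv_{1j}|\Psi|^2\Big).
\end{equation}
The result of this section is the following bound, valid for all $n$.

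\begin{thm}\label{thm:ball}
Let $v$ satisfy Assumption~\ref{ass}. There is a universal $\mu_0>0$ such that, for $0<\mu\le\mu_0$,
\begin{equation}\label{eq:ball}
n\big(e(\Psi)-\mu\langle w\rangle\big)\ge-\frac{\wb\mu^2}{12a}+cnq^2-CRn .
\end{equation}
\end{thm}

The proof uses three lemmas. The first says that the weighted kinetic energy has a gap. Inequalities of this type are well known \cite{BoS}.

\begin{lem}\label{lem:gap}
There is $\lambda>0$ such that $\int_Bw|\nabla f|^2\ge\lambda\|Qf\|^2$ for all $f\in H^1(B)$.
\end{lem}

\begin{proof}
The vector field $xw|f|^2$ vanishes on $\partial B$, and $\nabla\cdot(xw)=5w-2$. Hence
\[
2\int_B|f|^2=5\int_Bw|f|^2+2\re\int_Bw\bar f\,x\cdot\nabla f
\le6\int_Bw|f|^2+\int_Bw|\nabla f|^2 .
\]
Let $B'$ be the ball $\{w>1/6\}$. Since $6w\le1+5\cdot\one_{B'}$, we obtain
\[
\|Qf\|^2\le\int_B|f|^2\le5\int_{B'}|f|^2+\int_Bw|\nabla f|^2 .
\]
After adding a constant to $f$ we may assume that $\int_{B'}f=0$. The usual Poincar\'e inequality then gives $\int_{B'}|f|^2\le C\int_{B'}|\nabla f|^2\le6C\int_Bw|\nabla f|^2$.
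\end{proof}

To describe the correlations of the first particle with $k$ others, $1\le k\le n-1$, we define
\begin{equation}
S_h=\sum_{j=2}^{k+1}Q_j\,h(x_1,x_j)\,P_1P_j\Psi
\end{equation}
for a scalar or vector valued $h\in L^2(B\times B)$. The projections $Q_j$ make the terms of this sum almost orthogonal.

\begin{lem}\label{lem:pair}
If $|h(x,y)|\le4a|x-y|^{-2}$, then
\begin{equation}
\|S_h\|^2\le\frac k{|B|^2}\iint_{B\times B}|h|^2+C(ka)^2q^2 .
\end{equation}
\end{lem}

\begin{proof}
Expand the square. The function $P_1P_j\Psi$ has norm at most one and does not depend on $x_1,x_j$. So each of the $k$ diagonal terms is at most $|B|^{-2}\iint|h|^2$.

By symmetry the $k(k-1)$ other terms are equal. Take the one with indices $2$ and $3$, and move each $Q$ to the opposite side, where it commutes with the other factors. This gives
\[
\big\langle h(x_1,x_2)\,P_1P_2Q_3\Psi,\;h(x_1,x_3)\,P_1P_3Q_2\Psi\big\rangle .
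\]
By Cauchy--Schwarz and the symmetry $x_2\leftrightarrow x_3$, its modulus is at most
\[
\int_{B^n}|h(x_1,x_2)|\,|h(x_1,x_3)|\,|P_1P_3Q_2\Psi|^2\le Ca^2\|P_1P_3Q_2\Psi\|^2\le Ca^2q^2 .
\]
Here we integrated first over $x_3$ and then over $x_1$, using $\sup_x\int_B|x-y|^{-2}dy<\infty$.
\end{proof}

The next lemma is the main step. The number $6a$ that appears in it is $|B|^{-1}\int g$.

\begin{lem}\label{lem:squares}
There is a universal $t_0>0$ such that, for all integers $0\le k\le n-1$ with $ka\le t_0$,
\begin{equation}\label{eq:squares}
e(\Psi)\ge6ka\Big(\langle w\rangle-\frac{\wb}2\Big)+\frac\lambda4q^2-CR .
\end{equation}
\end{lem}

\begin{proof}
The case $k=0$ follows from Lemma~\ref{lem:gap}, so let $k\ge1$. Put
\[
\Psi_P=P_1P_2\Psi,\qquad\Psi_Q=Q_1Q_2\Psi,\qquad r(z)=2z\cdot\nabla\omega(z).
\]
Both $\Psi_P$ and $\Psi_Q$ are bounded and symmetric under $x_1\leftrightarrow x_2$. Brackets that contain $v$ or $g$ are understood as (absolutely convergent) integrals. We write $S_\omega$ and $S_r$ for $S_h$ with $h=\omega(x-y)$ and $h=r(x-y)$. By \eqref{eq:newton} these two kernels are bounded in modulus by $2a|x-y|^{-1}$, so Lemma~\ref{lem:pair} gives
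\begin{equation}\label{eq:small}
\|S_\omega\|^2+\|S_r\|^2\le Cka^2+C(ka)^2q^2 .
\end{equation}

Since $v\ge0$ and $\Psi$ is symmetric, $e(\Psi)\ge\int w_1(|\nabla_1\Psi|^2+\frac k2v_{12}|\Psi|^2)$. Expand the two squares
\[
D:=\int w_1|\nabla_1(\Psi+S_\omega)|^2
\qquad\text{and}\qquad
\frac k2\int w_1v_{12}\big|\Psi-(1-\omega_{12})\Psi_P\big|^2\ge0 .
\]
This gives
\begin{equation}\label{eq:DXY}
e(\Psi)\ge D+\re X-Y,
\end{equation}
where
\begin{align*}
X&=k\langle\Psi,w_1g_{12}\Psi_P\rangle-2\langle\nabla_1\Psi,w_1\nabla_1S_\omega\rangle,\\
Y&=\int w_1|\nabla_1S_\omega|^2+\frac k2\int w_1v_{12}(1-\omega_{12})^2|\Psi_P|^2 .
\end{align*}

\emph{The term $Y$.} We have $\sqrt{w_1}\,\nabla_1S_\omega=S_h$ with $h(x,y)=\sqrt{w(x)}\,\nabla\omega(x-y)$, and Lemma~\ref{lem:pair} applies by \eqref{eq:newton}. We use $\|\Psi_P\|\le1$, extend the integral over the second variable to $\mathbb R^3$, and insert \eqref{eq:energy}. The result is
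\begin{equation}\label{eq:Y}
Y\le\frac{k\wb}{|B|}\int_{\mathbb R^3}\Big(|\nabla\omega|^2+\frac12v(1-\omega)^2\Big)+C(ka)^2q^2
=3ka\wb+C(ka)^2q^2 .
\end{equation}

\emph{The term $X$.} The $k$ terms of $S_\omega$ contribute equally to $X$, and $\nabla_1Q_2\Psi=\nabla_1\Psi_Q$. Integrate by parts in $x_1$, using $-2\Delta\omega=g$ and $\nabla w=-2x$. There is no boundary term, since $w$ vanishes on $\partial B$. Thus
\begin{align*}
2\langle\nabla_1\Psi,w_1\nabla_1S_\omega\rangle
&=2k\langle\nabla_1\Psi_Q,w_1(\nabla\omega)_{12}\Psi_P\rangle\\
&=k\big\langle\Psi_Q,\big(w_1g_{12}+4x_1\cdot(\nabla\omega)_{12}\big)\Psi_P\big\rangle .
\end{align*}
In the last bracket we may symmetrize $4x_1\cdot(\nabla\omega)_{12}$ in $x_1,x_2$. As $\nabla\omega$ is odd, this turns it into the less singular function $r_{12}$. Since $k\langle\Psi_Q,r_{12}\Psi_P\rangle=\langle Q_1\Psi,S_r\rangle$, we find
\begin{equation}\label{eq:X}
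X=k\langle\Psi-\Psi_Q,w_1g_{12}\Psi_P\rangle-\langle Q_1\Psi,S_r\rangle .
\end{equation}

The first term of \eqref{eq:X} involves only the averaged potential
\[
G(x)=\frac1{|B|}\int_B\frac{w(x)+w(y)}2\,g(x-y)\,dy .
\]
Indeed, by symmetry we may replace $w_1$ by $(w_1+w_2)/2$, and after that $\Psi-\Psi_Q=P_1\Psi+P_2\Psi-\Psi_P$ by $P_2(2\Psi-\Psi_P)$. Integration over $x_2$ then gives
\begin{align*}
\re\langle\Psi-\Psi_Q,w_1g_{12}\Psi_P\rangle
&=\re\langle2\Psi-\Psi_P,G_1\Psi_P\rangle\\
&=\langle\Psi,G_1\Psi\rangle-\langle\Psi-\Psi_P,G_1(\Psi-\Psi_P)\rangle .
\end{align*}
Clearly $0\le G\le6a$. Moreover $G\ge6a(w-2R)$. For $|x|\le1-R$ this holds because $g(x-\cdot)$ is supported in $B$ and $|\nabla w|\le2$, and for $|x|>1-R$ it holds because $w(x)\le2R$. Finally $\|\Psi-\Psi_P\|^2\le2q^2$, since $\one-P_1P_2\le Q_1+Q_2$. Therefore
\begin{equation}\label{eq:X2}
\re X\ge6ka\big(\langle w\rangle-2R-2q^2\big)-\frac\lambda8q^2-\frac2\lambda\|S_r\|^2 .
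\end{equation}

\emph{The term $D$.} Lemma~\ref{lem:gap} in the variable $x_1$ gives
\begin{equation}\label{eq:D}
D\ge\lambda\|Q_1(\Psi+S_\omega)\|^2\ge\frac\lambda2q^2-\lambda\|S_\omega\|^2 .
\end{equation}

Insert \eqref{eq:Y}, \eqref{eq:X2} and \eqref{eq:D} into \eqref{eq:DXY}, and use \eqref{eq:small}. We arrive at
\[
e(\Psi)\ge6ka\Big(\langle w\rangle-\frac{\wb}2\Big)+\Big(\frac{3\lambda}8-12ka-C(ka)^2\Big)q^2-Cka(a+R).
\]
Since $a\le R$, this implies \eqref{eq:squares} when $t_0$ is small enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ball}]
We keep all interactions of the first particle unless the ball is overcrowded. Set
\[
\mu_0=\min\{2t_0,\lambda\wb/96\},\qquad\nu=\min\{6an,3\mu\},\qquad k=\lceil\nu/(6a)\rceil-1 .
\]
Then $0\le k\le n-1$ and $\nu-6a\le6ka\le\nu\le6t_0$. So Lemma~\ref{lem:squares} applies, and replacing $6ka$ by $\nu$ in \eqref{eq:squares} costs at most $6a\le6R$. From $P(w-\wb)P=0$ we get $|\langle w\rangle-\wb|\le2q$. Consequently
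\[
e(\Psi)-\mu\langle w\rangle
\ge\wb\Big(\frac\nu2-\mu\Big)-2|\nu-\mu|q+\frac\lambda4q^2-CR
\ge F+\frac\lambda8q^2-CR,
\]
where $F=\wb(\nu/2-\mu)-8(\nu-\mu)^2/\lambda$. Since $8\nu/\lambda\le\wb/4$,
\[
\nu F=\Big(\frac{\wb}2-\frac{8\nu}\lambda\Big)(\nu-\mu)^2-\frac{\wb}2\mu^2
\ge\frac{\wb}4(\nu-\mu)^2-\frac{\wb}2\mu^2 .
\]
If $\nu=3\mu$, this shows that $F\ge0$. If $\nu=6an$, it shows that $nF\ge-\wb\mu^2/(12a)$. In both cases \eqref{eq:ball} follows.
\end{proof}

\section{Localization to small balls}\label{sec:loc}

Averaging Theorem~\ref{thm:ball} over all balls of radius $\ell$ in the torus gives the following bound.

\begin{thm}\label{thm:torus}
Let $v$ satisfy Assumption~\ref{ass}. If $0<\ell<L/2$ and $8\pi a\rho\ell^2\le\mu_0$, then
\begin{equation}\label{eq:torus}
H\ge4\pi a\rho N-CR\ell^{-3}N+cL^{-2}n_+
\end{equation}
on $\otimes_s^NL^2(\Omega)$, with universal constants $c,C>0$.
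\end{thm}

We first deduce the main result from it.

\begin{proof}[Proof of Theorem~\ref{thm:main} using Theorem~\ref{thm:torus}]
Define $\ell$ by $8\pi a\rho\ell^2=\mu_0$. If $\rho a^3\le1$ is small enough, then $\ell<L/2$ by \eqref{eq:L}. Comparing \eqref{eq:torus} with \eqref{eq:hyp} gives
\[
cL^{-2}\frac{\langle\Psi,n_+\Psi\rangle}N\le C_0a\rho(\rho a^3)^{\frac12-\epsilon}+C\frac Ra\,a\rho(\rho a^3)^{\frac12},
\]
and \eqref{eq:main} follows. The remaining values of $\rho a^3$ lie in a compact subset of $(0,\infty)$, because $1\le N=C_L^3(\rho a^3)^{-\frac12-3\delta}$. For these values \eqref{eq:main} follows from $n_+\le N$, with a constant depending on $C_L$ and $\delta$. The last assertion holds because the right side of \eqref{eq:main} equals $CC_L^2(\rho a^3)^{\frac12-\epsilon-2\delta}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:torus}]
The statement is invariant under a change of the unit of length, so we may take $\ell=1$. Put $\mu=8\pi a\rho\le\mu_0$. It is enough to test \eqref{eq:torus} on a smooth, symmetric, normalized $\Psi$. Indeed, any function in the form domain can be approximated in form norm by truncating its real and imaginary parts and then mollifying; the potential energy converges by dominated convergence, as $v\in L^1$. Write
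\[
\langle\Psi,H\Psi\rangle-\mu N=\sum_{i=1}^N\int_{\Omega^N}\mathcal E_i,
\qquad
\mathcal E_i=|\nabla_i\Psi|^2+\Big(\frac12\sum_{j\ne i}v^{\rm per}(x_i-x_j)-\mu\Big)|\Psi|^2 .
\]
For $u\in\Omega$ the ball $B_u=u+B$ is embedded in $\Omega$, since $L>2$. We regard $w(\cdot-u)$ as a function on $\Omega$, and define the projection
\[
Q_u=\one_{B_u}-|B|^{-1}|\one_{B_u}\rangle\langle\one_{B_u}|
\]
on $L^2(\Omega)$. We claim that for each $u$,
\begin{equation}\label{eq:oneu}
\sum_{i=1}^N\int_{\Omega^N}w(x_i-u)\,\mathcal E_i
\ge-\frac{\wb\mu^2}{12a}+\sum_{i=1}^N\big\langle\Psi,(cQ_u-CR\one_{B_u})_i\Psi\big\rangle .
\end{equation}
To see this, partition $\Omega^N$ according to the set $I=\{i:x_i\in B_u\}$, and fix the variables $x_j$ with $j\notin I$. Only indices $i\in I$ contribute to the two sums. On the left, drop the interactions with $j\notin I$ and use $v^{\rm per}\ge v$ for the others. As a function of $(x_i-u)_{i\in I}$, $\Psi$ is a symmetric element $\psi$ of $C^1(\overline B{}^{|I|})$. By Theorem~\ref{thm:ball} and homogeneity, its contribution to the left side is at least
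\[
-\frac{\wb\mu^2}{12a}\|\psi\|^2+\sum_{i\in I}\big(c\|Q_i\psi\|^2-CR\|\psi\|^2\big).
\]
This is also true, trivially, for $I=\emptyset$. Integrating over the fixed variables and summing over $I$ gives \eqref{eq:oneu}.

Now integrate \eqref{eq:oneu} over $u\in\Omega$ and divide by $\int w=\wb|B|$. With new universal constants,
\begin{equation}\label{eq:avg}
\langle\Psi,H\Psi\rangle\ge\mu N-\frac{\mu^2L^3}{16\pi a}-CRN+c\sum_{i=1}^N\langle\Psi,K_i\Psi\rangle,
\qquad K=\frac1{|B|}\int_\Omega Q_u\,du .
\end{equation}
The first two terms on the right add up to $4\pi a\rho N$. For $p\in2\pi L^{-1}\mathbb Z^3$ we have
\[
Ke^{ipx}=\big(1-\beta(p)^2\big)e^{ipx},\qquad\beta(p)=\frac1{|B|}\int_B\cos(p\cdot y)\,dy .
\]
The function $\beta$ is continuous on $\mathbb R^3$, satisfies $|\beta(p)|<1$ for $p\ne0$, tends to zero at infinity, and equals $1-p^2/10+O(|p|^4)$ near the origin. Hence $1-\beta(p)^2\ge c\min\{p^2,1\}$. As $L>2$, this gives $K\ge cL^{-2}Q_\Omega$, and \eqref{eq:torus} follows from \eqref{eq:avg}.
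\end{proof}

\appendix
\section{The scattering solution}\label{app}

We use the following standard facts; see \cite[Appendix C]{LSSY}. Under Assumption~\ref{ass} there is a unique radial function $\omega$, vanishing at infinity, such that $0\le\omega\le1$, $\nabla\omega\in L^2(\mathbb R^3)$ and
\begin{equation}\label{eq:scat}
-\Delta\omega=\tfrac12g,\qquad g=v(1-\omega),
\end{equation}
in the sense of distributions. By mollification, \eqref{eq:scat} may be tested against compactly supported Lipschitz functions. This justifies the integration by parts in Lemma~\ref{lem:squares}.

For $|x|\ge R$ one has $\omega(x)=a/|x|$, which defines the scattering length $a>0$ and shows that $a\le R$. Moreover $\omega=g*(8\pi|x|)^{-1}$ and $\int g=8\pi a$. Since $g$ is radial and non-negative, Newton's theorem gives
\begin{equation}\label{eq:newton}
0\le\omega(x)\le\frac a{|x|},\qquad
|\nabla\omega(x)|=\frac1{8\pi|x|^2}\int_{|y|<|x|}g(y)\,dy\le\frac a{|x|^2}.
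\end{equation}
Finally $\int|\nabla\omega|^2=\frac12\int g\omega$, and therefore
\begin{equation}\label{eq:energy}
\int_{\mathbb R^3}\Big(|\nabla\omega|^2+\frac12v(1-\omega)^2\Big)=\frac12\int_{\mathbb R^3}g=4\pi a .
\end{equation}

\end{document}
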